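\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\fwr}{\mathbin{\wr_\ast}}
\newcommand{\fgwr}{\mathbin{{\wr\wr}_\ast}}
\newcommand{\bigast}{\mathop{\mbox{\Large$\ast$}}}
\DeclareMathOperator{\Qut}{Qut}
\DeclareMathOperator{\Com}{Com}
\DeclareMathOperator{\dist}{dist}
\newcommand{\bbG}{\mathbb{G}}
\newcommand{\bbH}{\mathbb{H}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calG}{\mathcal{G}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Block Decomposition of Quantum Automorphism Groups]{A Short Proof of the Block Decomposition of Quantum Automorphism Groups}
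\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Van Dobben de Bruyn, Freslon, Kar, Roberson and Zeman showed that, in a hereditary class of graphs where quantum isomorphism implies isomorphism, the quantum automorphism group of a connected graph can be assembled from its blocks by free inhomogeneous wreath products.
We give a short, self-contained proof.
It rests on a single matrix, which counts the vertices separating two given vertices and commutes with every quantum automorphism.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{DFKRZ}, van Dobben de Bruyn, Freslon, Kar, Roberson and Zeman introduced the \emph{free inhomogeneous wreath product}, a version of Bichon's free wreath product \cite{Bichon} with a separate quantum group over each orbit.
Their main result \cite[Theorem 5.1]{DFKRZ} concerns a connected graph $X$ in a hereditary class whose quantum isomorphic members are isomorphic.
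It determines $\Qut(X)$, by iterating this product, from the quantum automorphism group of the central block and from vertex stabilizers for the other blocks, all suitably coloured.
The steps of the iteration are the formulas of \cite[Theorems 4.8 and 4.10, Corollary 4.11]{DFKRZ}.

The original proof starts from results of Kiefer, Ponomarenko and Schweitzer \cite{KPS} on the Weisfeiler--Leman algorithm.
It shows that the levels of the block tree are preserved, constructs an action on that tree, and controls the subgraphs below a block by induction on the levels.
The formulas then come from a case analysis and from recolouring lemmas of \cite{trees}.
The closest alternative is due to Freslon, Meunier and Pournajafi \cite{FMP1,FMP2}.
They prove that blocks and cut vertices are preserved by an induction on walk lengths, develop quantum isomorphisms of partitioned and anchored graphs, and compute the quantum automorphism groups of block graphs.
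Their decomposition starts at the Jordan center of $X$, which need not lie in the center of the block tree.

In this paper, we prove the main theorem of \cite{DFKRZ} and the three formulas directly from the definitions.
Let $S_{xy}$ be the number of vertices lying on every walk from $x$ to $y$.
We express $S$ in terms of the adjacency matrix by operations that preserve commutation with a magic unitary (Lemma~\ref{lem:S}).
Both the center of the block tree and the top block of a branch can be read off from $S$, and nothing else about the block structure has to be shown invariant.
Deleting a cut vertex, or the edges of a block, then reduces all three formulas to one computation for disjoint unions (Theorem~\ref{thm:local}).
We use no Weisfeiler--Leman theory, no levels, no action on the block tree and no partitioned graphs.
The only induction is the recursion that the theorem itself describes.

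The formulas require a hypothesis on \emph{rooted} graphs, whereas the main theorem makes one on unrooted graphs.
The passage between the two is not discussed in \cite{DFKRZ}.
We supply it in Lemma~\ref{lem:rooted}, and so obtain the main theorem (Theorem~\ref{thm:main}) under its original hypothesis.

Several ingredients are known, and we reprove them in the form we need.
Lemma~\ref{lem:com} is essentially the coherent algebra property of Lupini, Man\v{c}inska and Roberson \cite{LMR}.
The test for a separating vertex in Lemma~\ref{lem:S} is Chebotarev's bottleneck identity \cite{Chebotarev}; cut vertices are also detected by walk counts in \cite{KPS,FMP1} and by resistance distance in \cite{ZLWH}.
The formula for disjoint unions goes back to \cite{Bichon,BanicaBichon}; see also \cite{trees,Meunier,DFKRZ}.
Deleting a fixed vertex is used in \cite{trees,DFKRZ}, and deleting the edges of a block is part of the operations $\Gamma$ and $\Psi$ of \cite{FMP1,FMP2}.
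Our contribution is the reduction of all the invariance statements to the matrix $S$, the direct derivation of the formulas that follows, and Lemma~\ref{lem:rooted}.

\section{Preliminaries}

\subsection{Graph theory}\label{subsec:graphs}

Graphs are finite and simple.
Throughout, $X$ is a connected graph with at least two vertices.
Let $T$ be the graph whose \emph{nodes} are the blocks of $X$ and \emph{all} the vertices of $X$, each block being joined to its vertices.
This is a tree: its leaves are the non-cut vertices, and removing them gives the usual block tree \cite[\S5.2]{BondyMurty}.
All leaves lie on one side of the bipartition, so longest paths have even length and the center of $T$ is a single node $o$.
Removing the leaves does not move the center, so $o$ is the \emph{central block} or the \emph{central cut vertex} of $X$.
We root $T$ at $o$, write $|N|$ for the depth of a node $N$, and let $r$ be the largest depth.
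Since $o$ is the midpoint of a longest path, at least two components of $T-o$ contain a leaf of depth $r$.

The \emph{branch} $X^{\leq N}$ at a node $N$ is the subgraph induced by the vertices at or below $N$ in $T$, together with the parent of $N$ if $N$ is a non-central block.
Thus $X^{\leq o}=X$.
Unless $N$ is the central block, we regard the branch as a rooted graph: its root is $N$ if $N$ is a vertex, and the parent of $N$ if $N$ is a block.
The root is the only vertex of a branch that can have neighbours outside it.
\emph{Isomorphisms and quantum isomorphisms of branches are required to preserve roots.}

For $x,y\in V(X)$, let $S_{xy}$ be the number of vertices that lie on every walk from $x$ to $y$, including $x$ and $y$.
These are exactly the vertices of $X$ on the path from $x$ to $y$ in $T$.
Indeed, a walk in $X$ gives a walk in $T$ through the same vertices of $X$, so it visits them all.
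Any other vertex can be avoided, because blocks remain connected when a vertex is deleted.
Taking for $y$ a leaf of depth $r$ in a component of $T-o$ that does not contain $x$, we obtain the second of the two identities
\begin{equation}\label{eq:S}
S_{xy}=1+\tfrac12\dist_T(x,y),\qquad \max_y S_{xy}=1+\tfrac12(|x|+r).
\end{equation}

\subsection{Quantum Automorphism Groups of Graphs}

A \emph{magic unitary} is a matrix of projections in a non-zero unital $C^*$-algebra whose rows and columns each sum to $1$.
It is necessarily square, and the entries of a row or of a column are mutually orthogonal.
A \emph{quantum isomorphism} between vertex-coloured graphs $Y$ and $Y'$ is a magic unitary $u$ with $A_Yu=uA_{Y'}$ and with $u_{xy}=0$ whenever $x$ and $y$ have different colours.
Those with scalar entries are the isomorphisms, and those with $Y=Y'$ are called \emph{quantum automorphisms}.

The quantum group $\Qut(Y)$ of \cite{Banica} is given by the universal $C^*$-algebra generated by the entries of a quantum automorphism, with comultiplication $u_{xy}\mapsto\sum_z u_{xz}\otimes u_{zy}$.
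We write $\Qut_c(Y)$ to name the colouring $c$.
A root $\alpha$ is treated as a vertex with a colour of its own, which yields the stabilizer $\Qut(Y)_\alpha$.
The edgeless graph on $k$ vertices yields $\bbS_k^+$.

For a magic unitary $u$ indexed by $V\times V$, let $\Com(u)$ be the set of complex matrices that commute with $u$.
It is a unital algebra and contains the inverses of its invertible elements.
A set $R\subseteq V$ is \emph{invariant} if $u_{xy}=0$ whenever exactly one of $x,y$ lies in $R$.
Equivalently, the diagonal projection onto $R$ lies in $\Com(u)$.

\begin{lemma}\label{lem:com}
Let $u$ be a magic unitary and let $M,M'$ be complex matrices.
\begin{enumerate}[label=\roman*.]
\item $Mu=uM'$ if and only if $u_{xy}u_{x'y'}=0$ whenever $M_{xx'}\neq M'_{yy'}$.
\item If $M,M'\in\Com(u)$, then every matrix obtained by applying a function of two variables entrywise to $M$ and $M'$ lies in $\Com(u)$.
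\item If $M\in\Com(u)$ and $u_{xy}\neq0$, then the same numbers occur in rows $x$ and $y$ of $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $(Mu-uM')_{xy'}=\sum_{x',y}(M_{xx'}-M'_{yy'})\,u_{xy}u_{x'y'}$.
Multiplying by $u_{xy}$ on the left and by $u_{x'y'}$ on the right isolates one term.
This gives \textit{i}, and \textit{ii} follows from it.
For \textit{iii}, given $x'$ there is a $y'$ with $u_{xy}u_{x'y'}\neq0$, because these products sum to $u_{xy}$.
Then $M_{xx'}=M_{yy'}$ by \textit{i}.
In the same way, each $y'$ is matched by some $x'$.
\end{proof}

In particular, $\Com(u)$ is closed under the entrywise product $\circ$.
With each $M$ it also contains the $0/1$ matrix $[M=\lambda]$ that marks the entries equal to $\lambda$.

\section{The Free Inhomogeneous Wreath Product}

We recall the product from \cite[Construction 3.2]{DFKRZ}, listing one factor for each point instead of one for each orbit.

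\begin{definition}
Let $\bbH$ be a quantum permutation group on a finite set $\Omega$, with magic unitary $h$.
Let $(\bbG_a)_{a\in\Omega}$ be quantum permutation groups with $\bbG_a=\bbG_b$ whenever $h_{ab}\neq0$.
The algebra of $(\bbG_a)_{a\in\Omega}\fgwr\bbH$ is the unital free product of $C(\bbH)$ and one copy of $C(\bbG_a)$ for each $a$, with magic unitary $g^a$, modulo the relations $h_{ab}g^a_{pq}=g^a_{pq}h_{ab}$.
Its fundamental representation is $f_{ap,bq}=h_{ab}g^a_{pq}$, read as $0$ when $h_{ab}=0$.
\end{definition}

When all $\bbG_a$ equal $\bbG$, this is the free wreath product $\bbG\fwr\bbH$.
We need not know in advance that the product has a comultiplication.
Our isomorphisms identify $f$ with the magic unitary of a quantum automorphism group, so they provide the comultiplication and respect it.

\subsection{Application to Disjoint Unions of Graphs}

Let $Z$ be a coloured graph with components $(Y_a)_{a\in\Omega}$, any two of which are isomorphic or not quantum isomorphic.
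Write $a\approx b$ if $Y_a\cong Y_b$, and identify isomorphic components with one fixed copy.
We cut a matrix $u$ indexed by $V(Z)$ into submatrices $u^{ab}$ indexed by $V(Y_a)\times V(Y_b)$.

\begin{proposition}\label{prop:union}
Over any unital $C^*$-algebra $\calA$, the quantum automorphisms $u$ of $Z$ correspond bijectively to the families $(h,(g^a)_{a\in\Omega})$ such that
\begin{enumerate}[label=\roman*.]
\item $h$ is a magic unitary indexed by $\Omega$, with $h_{ab}=0$ unless $a\approx b$;
\item $g^a$ is a quantum automorphism of $Y_a$ whose entries commute with $h_{ab}$ for all $b$.
\end{enumerate}
In one direction, $u^{ab}=h_{ab}g^a$ if $a\approx b$, and $u^{ab}=0$ otherwise.
In the other, $h_{ab}$ is any row sum of $u^{ab}$, and $g^a=\sum_{b\approx a}u^{ab}$.
\end{proposition}

\begin{proof}
The relation $A_Zu=uA_Z$ says that $A_{Y_a}u^{ab}=u^{ab}A_{Y_b}$ for all $a,b$.
Given a family, the matrix $h_{ab}g^a$ satisfies this relation, respects colours, and consists of projections whose row and column sums all equal $h_{ab}$.
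So $u$ is a quantum automorphism, and the stated formulas recover $h$ and $g^a$ from it.

Conversely, let $u$ be given, and let $E$ be the $0/1$ matrix of the relation of lying in the same component.
It marks the non-zero entries of $(I+A_Z)^{|V(Z)|}$, so $E\in\Com(u)$.
The equation $uE=Eu$ says that every row sum of $u^{ab}$ equals every column sum of $u^{ab}$.
The common values $h_{ab}$ form a magic unitary.
If $h_{ab}\neq0$, then $u^{ab}$ is a quantum isomorphism between $Y_a$ and $Y_b$ over $h_{ab}\calA h_{ab}$, so $a\approx b$.
For fixed $a$, the projections $h_{ab}$ are orthogonal with sum $1$, and $h_{ab}$ dominates the entries of $u^{ab}$.
Hence $g^a=\sum_{b\approx a}u^{ab}$ is a quantum automorphism of $Y_a$, and $h_{ab}g^a=u^{ab}=g^ah_{ab}$ for all $b\approx a$.
\end{proof}

Both directions are given by polynomial formulas, so they define mutually inverse $*$-homomorphisms between the universal $C^*$-algebras of the two sets of relations.
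Suppose that $Y_1,\dots,Y_n$ represent the isomorphism classes of components, with multiplicities $k_1,\dots,k_n$.
No relation in \textit{i} or \textit{ii} links non-zero generators from different classes, so
\begin{equation}\label{eq:union}
\Qut(Z)\;\cong\;(\Qut(Y_a))_{a\in\Omega}\fgwr\Bigl(\bigast_{i=1}^n\bbS_{k_i}^+\Bigr)\;\cong\;\bigast_{i=1}^n\bigl(\Qut(Y_i)\fwr\bbS_{k_i}^+\bigr).
\end{equation}

\section{Quantum automorphism groups of connected graphs}

In this section, we derive the three formulas.
The key step is the following lemma.

\begin{lemma}\label{lem:S}
Every quantum automorphism $u$ of a connected graph $X$ commutes with $S$.
\end{lemma}

\begin{proof}
Give a walk of length $k$ the weight $t^k$, where $t=1/|V(X)|$.
The total weight of the walks from $x$ to $y$ is the entry $W_{xy}$ of
\[
W=\sum_{k\geq0}t^kA_X^k=(I-tA_X)^{-1}\in\Com(u).
\]
Let $F_{xv}$ be the total weight of the walks from $x$ that stop on first reaching $v$.
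Cutting at the first visit to $v$ shows that the walks from $x$ to $y$ that visit $v$ have total weight $F_{xv}W_{vy}$.
Taking $y=v$ gives $F=W(I\circ W)^{-1}\in\Com(u)$.
Since weights are positive, $v$ lies on every walk from $x$ to $y$ if and only if $F_{xv}W_{vy}=W_{xy}$.
We count these vertices $v$ according to the values $\lambda=F_{xv}$ and $\mu=W_{vy}$, and find
\[
S=\sum_{\lambda,\mu}\,[W=\lambda\mu]\circ\bigl([F=\lambda]\,[W=\mu]\bigr).
\]
The sum is finite, and each term lies in $\Com(u)$ by Lemma~\ref{lem:com}.
\end{proof}

\begin{corollary}\label{cor:invariant}
Every quantum automorphism of $X$ leaves invariant the central cut vertex, or the vertex set of the central block.
If $B$ is a non-central block, then $V(B)$ is invariant under every quantum automorphism of the rooted graph $X^{\leq B}$.
\end{corollary}

\begin{proof}
If $u_{xy}\neq0$, then rows $x$ and $y$ of $S$ have the same maximum by Lemma~\ref{lem:com}, so $|x|=|y|$ by \eqref{eq:S}.
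The set in the first assertion consists of the vertices of least depth.

For the second, let $\alpha$ be the parent of $B$, and apply Lemma~\ref{lem:S} to $X^{\leq B}$ and its own matrix $S$.
Since $u_{\alpha\alpha}=1$, we have $u_{xy}=u_{\alpha\alpha}u_{xy}=0$ unless $S_{\alpha x}=S_{\alpha y}$.
As $B$ is the only block of $X^{\leq B}$ containing $\alpha$, \eqref{eq:S} gives $V(B)=\{x:S_{\alpha x}\leq2\}$.
\end{proof}

For a block $B$, let $c$ colour each child $a$ of $B$ by the isomorphism type of the rooted graph $X^{\leq a}$, and put $\bbG_a=\Qut(X^{\leq a})_a$.
This is the trivial group when $a$ is not a cut vertex.
If $B$ has a parent $\alpha$, give $\alpha$ a colour of its own and put $\bbG_\alpha=1$.

\begin{theorem}\label{thm:local}
Let $N$ be a block or a cut vertex of $X$.
Assume that any two branches at children of $N$ are isomorphic or not quantum isomorphic.
\begin{enumerate}[label=\roman*.]
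\item Let $N=\alpha$ be a cut vertex, and let $X^{\leq B_1},\dots,X^{\leq B_n}$ represent the isomorphism classes of the branches at its children, with multiplicities $k_1,\dots,k_n$. Then
\[
\Qut(X^{\leq\alpha})_\alpha\cong\bigast_{i=1}^n\bigl(\Qut(X^{\leq B_i})_\alpha\fwr\bbS_{k_i}^+\bigr).
\]
If $\alpha$ is central, the left-hand side is $\Qut(X)$.
\item If $N=B$ is the central block, then
\[
\Qut(X)\cong(\bbG_a)_{a\in V(B)}\fgwr\Qut_c(B).
\]
\item If $N=B$ is a block with parent $\alpha$, then
\[
\Qut(X^{\leq B})_\alpha\cong(\bbG_a)_{a\in V(B)}\fgwr\Qut_c(B)_\alpha.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
\textit{i.}
For a rooted graph $Y$, let $Y^\circ$ be obtained by deleting the root and marking its neighbours with a colour.
A magic unitary that preserves roots has the form $1\oplus v$.
Among the conditions of Lemma~\ref{lem:com}~\textit{i} for the adjacency matrices, those involving a root say precisely that $v$ preserves the marks.
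So $v\mapsto1\oplus v$ identifies the quantum isomorphisms between $Y^\circ$ and $(Y')^\circ$ with those between $Y$ and $Y'$, and likewise for isomorphisms.
The components of $(X^{\leq\alpha})^\circ$ are the graphs $(X^{\leq B})^\circ$, for $B$ a child of $\alpha$, so the formula is \eqref{eq:union}.
The last assertion follows from Corollary~\ref{cor:invariant}.

\textit{ii} and \textit{iii.}
Let $Y=X^{\leq B}$, and let $Z$ be obtained from $Y$ by deleting the edges of $B$ and marking $V(B)$.
In case \textit{iii}, $\alpha$ keeps its own colour.
Then $Z$ has one component $Y_a$ for each $a\in V(B)$, rooted at $a$.
It is $X^{\leq a}$ if $a$ is a child of $B$, and a single vertex if $a=\alpha$.
Thus Proposition~\ref{prop:union} applies to $Z$.

Let $P$ be the diagonal projection onto $V(B)$, so that $A_Y=A_Z+PA_YP$.
By Corollary~\ref{cor:invariant}, every quantum automorphism of $Y$ commutes with $P$, and hence with both summands.
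So the quantum automorphisms of $Y$ are exactly the quantum automorphisms $u$ of $Z$ whose $V(B)\times V(B)$ corner commutes with $A_B$.
This corner is the matrix $h$ of Proposition~\ref{prop:union}, because $u$ preserves the marks and so
\[
h_{ab}=\sum_{y\in V(Y_b)}u_{ay}=u_{ab}.
\]
Therefore the quantum automorphisms of $Y$ correspond to the families $(h,(g^a))$ in which $h$ is a quantum automorphism of $B$ coloured by $c$, and $g^a$ is a quantum automorphism of $Y_a$ whose entries commute with every $h_{ab}$.
These are the defining relations of the right-hand side, and $u$ corresponds to $f$.
\end{proof}

\begin{remark}
Isomorphism of branches has to be understood in the rooted sense.
Glue two copies of $K_4$ minus an edge at a vertex that has degree $2$ in one copy and degree $3$ in the other.
The two branches are isomorphic as unrooted graphs, but no automorphism exchanges them.
\end{remark}

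\section{Calculations of Quantum Automorphism Groups}

It remains to verify the assumption of Theorem~\ref{thm:local} in a \emph{hereditary} class, that is, a class closed under taking induced subgraphs.
Because $T$ is rooted at its center, the rest of $X$ contains a path long enough to mark the root of any branch.

\begin{lemma}\label{lem:rooted}
Assume that any two quantum isomorphic induced subgraphs of $X$ are isomorphic, as unrooted graphs.
If the branches at two children of the same node are quantum isomorphic as rooted graphs, then they are isomorphic as rooted graphs.
\end{lemma}

\begin{proof}
Let $Y,Y'$ be the branches and $\rho,\rho'$ their roots, which have the same depth.
Put $\ell=\frac12(|\rho|+r)\geq1$, so that $\max_yS_{\rho y}=\max_yS_{\rho'y}=\ell+1$ by \eqref{eq:S}.
Let $Y_+$ and $Y'_+$ be obtained by attaching new paths $L$ and $L'$ of length $\ell$ at $\rho$ and $\rho'$.

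The vertices of $Y$ other than $o$ lie in one component of $T-o$.
Choose a leaf $z$ of depth $r$ in another component.
Then $z\notin V(Y)$ and $S_{\rho z}=\ell+1$, so a shortest path in $X$ from $\rho$ to $z$ has length at least $\ell$.
This path is induced.
It meets $Y$ only in $\rho$, because no other vertex of $Y$ has neighbours outside $Y$.
Hence $Y$ and the first $\ell$ edges of the path form an induced copy of $Y_+$ in $X$.
The same holds for $Y'_+$.
A root-preserving quantum isomorphism $u$ between $Y$ and $Y'$ extends to the quantum isomorphism $u\oplus I_\ell$ between $Y_+$ and $Y'_+$.
By assumption, there is therefore an isomorphism $\varphi\colon Y_+\to Y'_+$.

Write $\varphi(L)=q_0q_1\cdots q_\ell$, where $q_\ell=\varphi(\rho)$.
Then $q_0$ has degree $1$, and $q_1,\dots,q_{\ell-1}$ have degree $2$.
It suffices to find an automorphism of $Y'_+$ taking $q_0$ to the tip of $L'$.
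Its composite with $\varphi$ will map $L$ onto $L'$ and $\rho$ to $\rho'$, and so restrict to a rooted isomorphism $Y\to Y'$.

If $q_0$ is the tip of $L'$, or if $Y'_+$ is a path, such an automorphism is obvious.
Otherwise, walk from each of the two tips until the first vertex of degree at least $3$.
These two paths contain $\varphi(L)$ and $L'$, and they share at most their last vertex.
So $q_0,\dots,q_{\ell-1}$ lie in $Y'-\rho'$, and every walk in $X$ from $q_0$ to $\rho'$ visits all of $q_0,\dots,q_\ell$.
Since $S_{\rho'q_0}\leq\ell+1$, this forces $q_\ell=\rho'$.
Thus $\varphi(L)$ and $L'$ are pendant paths of the same length at the same vertex, and exchanging them is the required automorphism.
\end{proof}

We can now deduce the main theorem of \cite{DFKRZ}.

\begin{theorem}\label{thm:main}
Let $\calG$ be a hereditary class of graphs in which quantum isomorphic graphs are isomorphic, and let $X\in\calG$ be connected.
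Then the formulas of Theorem~\ref{thm:local} hold at every block and every cut vertex of $X$.
They determine $\Qut(X)$, by iterated free inhomogeneous wreath products, from the vertex stabilizers $\Qut_c(B)_\alpha$ of the non-central blocks and from the quantum automorphism group $\Qut_c(B)$ of the central block, if there is one.
\end{theorem}

\begin{proof}
We may assume that $X$ has at least two vertices.
Its induced subgraphs belong to $\calG$, so by Lemma~\ref{lem:rooted} the assumption of Theorem~\ref{thm:local} holds at every block and cut vertex.
The branch at a leaf of $T$ is a single vertex, with trivial quantum automorphism group.
At any other node, Theorem~\ref{thm:local} expresses the quantum automorphism group of the branch as a free inhomogeneous wreath product of those at its children.
The right-hand factor is $\Qut_c(B)_\alpha$ or $\Qut_c(B)$ at a block.
At a cut vertex it is $\bigast_i\bbS_{k_i}^+$, by \eqref{eq:union}.
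The colourings $c$ and the multiplicities $k_i$ depend only on classical isomorphism types of branches.
Working up from the leaves, we reach $\Qut(X)$ at $o$.
\end{proof}

\end{document}
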